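\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{teo}[lema]{Theorem}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title[A short proof of Barmak's theorem]{A short proof that a strong version of the Andrews-Curtis conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Barmak's theorem that two explicit presentations of $\Z\times\Z$ have simple homotopy equivalent standard complexes but are not $Q^*$-equivalent. The presentations are distinguished by the fact that the ideal $(2,X-1)$ of $\Z[X,X^{-1}]$ is not principal. The simple homotopy equivalence is written down with the help of one extra generator.
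\end{abstract}

\maketitle

Let $\langle x_1,\ldots,x_n \mid r_1,\ldots,r_m\rangle$ be a finite presentation and let $F$ be the free group on its generators. The following moves do not change the group presented.

\noindent (i) Replace $r_j$ with $r_jr_i$, where $i\neq j$.

\noindent (ii) Invert one relator.

\noindent (iii) Conjugate one relator by an element of $F$.

\noindent (iv) Apply an automorphism of $F$ to all the relators at once.

\noindent (v) Introduce a new generator $z$ along with the relator $z$, or undo this.

Presentations joined by a sequence of moves (i)--(iii) are called $Q$-equivalent. Allowing (iv) as well gives $Q^*$-equivalence, and allowing all the moves gives $Q^{**}$-equivalence. Andrews and Curtis \cite{AC} conjectured that the balanced presentations of the trivial group on given generators form a single $Q$-class. The generalized form of their conjecture predicts that the simple homotopy type of the standard complex $K_{\P}$ determines the $Q^{**}$-class of a presentation $\P$. Barmak \cite{Bar} showed that it does not determine the $Q^*$-class. The purpose of this note is to give a short proof of his result, which is Theorem \ref{main} below.

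The proof in \cite{Bar} attaches a column of Laurent polynomials to each presentation, and then appeals to a theorem of Evans \cite[Theorem C]{Eva}, by which a certain invertible $2\times 2$ matrix is not a product of elementary and diagonal matrices. For the topological half it computes the fundamental group, produces a homotopy equivalence, and uses the vanishing of the Whitehead group of $\Z\times\Z$ \cite{BHS}. We keep Barmak's passage from presentations to columns (a similar one appears in \cite{MMS}). We replace Evans' theorem by an inspection of one coefficient of a determinant, and the whole topological half by a few explicit moves. The only result we quote is the basic fact that a homotopy of the attaching map of a cell preserves the simple homotopy type.

Both parts have antecedents. Leading terms have been used to study $GL_2$ since Cohn \cite{Coh}. After work of Bachmuth and Mochizuki \cite{BM}, Chu \cite{Chu} proved that $SL_2(A[Y,Y^{-1}])$ is not generated by elementary matrices if the domain $A$ has a non-principal ideal with two generators. So the nature of our obstruction is known. Abramenko \cite{Abr}, and recently Ionin and Semidetnov \cite{IS}, exhibit matrices of the same shape as Evans' and prove them non-elementary by means of amalgamated products. Lemma \ref{clave} is a direct way to the same obstruction. Its second case is essentially \cite[Lemma 3.1]{Abr}, and the induction after it follows a path in Hutchinson's graph of unimodular rows \cite{Hut}. We know \cite{Chu} and \cite{Eva} only through the accounts in \cite{Abr, Bar, IS}, and their arguments may overlap with ours. On the topological side, Fern\'andez \cite[Example 3.6]{Fer} proved that Barmak's presentations are $Q^{**}$-equivalent, using discrete Morse theory and a computer. Our moves prove this again by hand.

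Throughout, $A=\Z[X,X^{-1}]$, $R=A[Y,Y^{-1}]$ and $t=X-1$. The units of $R$ are the elements $\pm X^kY^l$. For ideals of $A$, the symbol $\simeq$ means isomorphism of $A$-modules. Since $A$ is a domain, a non-zero ideal $I$ is principal if and only if $I\simeq A$.

\begin{defi}
Write a non-zero column $v\in R^2$ as $v=aY^m+(\text{higher powers of }Y)$, with $0\neq a\in A^2$. The \textit{initial ideal} $I(v)\subseteq A$ is the ideal generated by the two entries of $a$.
\end{defi}

If $0\neq p\in R$, then $I(pv)$ is $I(v)$ multiplied by the lowest coefficient of $p$. Hence $I(pv)\simeq I(v)$.

\begin{lema}\label{clave}
If $v$ and $w$ are the two columns of a matrix in $GL_2(R)$, then $I(v)\simeq I(w)$.
\end{lema}

\begin{proof}
Let $aY^m$ and $bY^n$ be the lowest terms of $v$ and $w$. Then $\det(a,b)$ is the coefficient of $Y^{m+n}$ in $\det(v,w)=\pm X^kY^l$, so it is either a unit of $A$ or zero. If it is a unit, then $I(v)=I(w)=A$, because it lies in both ideals. If it is zero, then $b=\lambda a$ for some $\lambda\neq 0$ in the field of fractions of $A$, and multiplication by $\lambda$ is an isomorphism $I(v)\to I(w)$.
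\end{proof}

Call a matrix in $GL_2(R)$ \textit{basic} if it has one of the forms $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}*&0\\ *&1\end{smallmatrix}\right)$.

\begin{lema}\label{producto}
Both columns of a product of basic matrices have principal initial ideal.
\end{lema}

\begin{proof}
This holds for the identity matrix. Multiplying on the right by a basic matrix leaves one column unchanged, and Lemma \ref{clave} carries the property from that column to the other one. Now use induction on the number of factors.
\end{proof}

Let $\F$ be the free group on $x,y$, let $\F'$ be its commutator subgroup, and write $[u,w]=uwu^{-1}w^{-1}$. Consider the homomorphism $\F\to GL_2(R)$ given by
\[
x\mapsto\begin{pmatrix}X&0\\0&1\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}Y&1\\0&1\end{pmatrix}.
\]
The image of $u\in\F$ has the form $\left(\begin{smallmatrix}\overline u&\partial u\\0&1\end{smallmatrix}\right)$, where $\overline u$ is a monomial, equal to $1$ if $u\in\F'$. (The entry $\partial u$ is the abelianized Fox derivative with respect to $y$. On $\F'$ it is $t$ times the winding invariant of \cite{Bar}.) Multiplying matrices we find that $\partial[x,y]=t$ and that, for $w,w'\in\F'$ and $u\in\F$,
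\begin{equation}\label{reglas}
\partial(ww')=\partial w+\partial w',\qquad \partial(uwu^{-1})=\overline u\,\partial w .
\end{equation}
In particular $\partial(w^{-1})=-\partial w$ and $\partial[u,w]=-\partial[w,u]=(\overline u-1)\,\partial w$.

\begin{obs}\label{movidas}
For a presentation $\T=\langle x,y\mid s_1,s_2\rangle$ with $s_1,s_2\in\F'$, put $\Lambda(\T)=\binom{\partial s_1}{\partial s_2}$. Moves (i)--(iii) keep the relators in $\F'$. By (\ref{reglas}), each of them either adds one entry of $\Lambda(\T)$ to the other or multiplies one entry by a unit. Thus it multiplies $\Lambda(\T)$ on the left by a basic matrix.
\end{obs}

\bigskip

\noindent Barmak's presentations are
\[
\P=\langle x,y\mid [x,y],\,1\rangle
\]
and
\[
\Q=\langle x,y\mid [x,[x,y^{-1}]]^2y[y^{-1},x]y^{-1},\ [x,[[y^{-1},x],x]]\rangle .
\]

\begin{teo}[Barmak]\label{main}
The presentations $\P$ and $\Q$ are not $Q^*$-equivalent, but $K_{\P}$ and $K_{\Q}$ are simple homotopy equivalent.
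\end{teo}

\begin{proof}
Let $d$ stand for the word $[x,y^{-1}]$. In $\F$ we have
\begin{equation}\label{de}
yd^{-1}y^{-1}=[x,y],\qquad y^{-1}xy=d^{-1}x,
\end{equation}
and the relators of $\Q$ are $r_1=[x,d]^2yd^{-1}y^{-1}$ and $r_2=[x,[d^{-1},x]]$.

We first show that $\P$ and $\Q$ are not $Q^*$-equivalent. By (\ref{reglas}) and (\ref{de}), $\partial d=-tY^{-1}$. Therefore $\partial r_1=2t\,\partial d+t$ and $\partial r_2=t^2\,\partial d$, that is,
\[
\Lambda(\Q)=-t^2\binom{2}{t}Y^{-1}+\binom{t}{0}.
\]
So $I(\Lambda(\Q))\simeq(2,t)$. This ideal is not principal: the only common divisors of $2$ and $X-1$ in $A$ are units, while every element of $(2,t)$ takes an even value at $X=1$.

Suppose that moves (i)--(iv) take $\P$ to $\Q$. (The direction is immaterial, since each move can be undone by such moves.) A move of type (i), (ii) or (iii) followed by an automorphism has the same effect as that automorphism followed by a move of the same type. We may therefore apply all the automorphisms first. This turns $\P$ into $\langle x,y\mid w,1\rangle$ for some $w\in\F'$. By Remark \ref{movidas},
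\[
\Lambda(\Q)=E\binom{\partial w}{0}=\partial w\cdot E\binom{1}{0},
\]
where $E$ is a product of basic matrices. Thus $\Lambda(\Q)$ is a non-zero multiple of a column of $E$, and $I(\Lambda(\Q))$ is principal by Lemma \ref{producto}. This is a contradiction.

\medskip

We turn to the simple homotopy equivalence. We use two operations on presentations.

\noindent (a) Add, or delete, a generator $z$ together with a relator $z^{-1}u$, where $z$ occurs neither in $u$ nor in the other relators.

\noindent (b) Replace a relator by a word which is equal or conjugate to it in the group defined by the remaining relators.

\noindent On standard complexes, (a) is an elementary expansion or collapse. Operation (b) changes the attaching map of a $2$-cell by a homotopy in the union of the other cells, and this preserves the simple homotopy type \cite[(7.1)]{Cohen}. It is then enough to take $\Q$ to $\P$ by (a) and (b).

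The words
\[
r_2=(xd^{-1})(xdx^{-1}d^{-1}x^{-1}d)\quad\text{and}\quad x^{-1}[x,[x,d]]x=(xdx^{-1}d^{-1}x^{-1}d)(xd^{-1})
\]
are conjugate, so we can replace $r_2$ by $[x,[x,d]]$. Now add a generator $z$ with the relator $z^{-1}[x,d]$, and use (b) to write $z$ for $[x,d]$ in the first two relators. We obtain
\[
\langle x,y,z\mid z^2yd^{-1}y^{-1},\ [x,z],\ z^{-1}[x,d]\rangle .
\]
In the group defined by the first two relators alone, $z^2$ commutes with $x$ and $y^{-1}z^2y=d$. Conjugating by $y$, we see that $d$ commutes with $y^{-1}xy=d^{-1}x$, and hence with $x$. So $[x,d]=1$ in that group, and (b) replaces the third relator by $z^{-1}$. By (b) again we can erase $z$ from the first two relators, and by (a) we delete $z$. What remains is $\langle x,y\mid yd^{-1}y^{-1},1\rangle$, which is $\P$ by (\ref{de}).
\end{proof}

\bigskip

\noindent\textit{Comments.} The commutation argument in the last paragraph is adapted from Barmak's computation of $\pi_1(K_{\Q})$ in \cite[Lemma 6]{Bar}. Once $[x,d]$ is given a name of its own, that computation needs only two of the three relators, and so it can be used to simplify the third.

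Operation (a) is a combination of (v) with the automorphism $z\mapsto z^{-1}u$, and (b) is a sequence of moves (i)--(iii). The proof thus recovers Fern\'andez's result that $\P$ and $\Q$ are $Q^{**}$-equivalent, and it shows that one stabilization is enough. By the first half of the proof, at least one is needed.

Evans' theorem is also a consequence of Lemma \ref{producto}. Elementary matrices are basic, and an invertible diagonal matrix is a product of two basic ones. On the other hand, the first column of Evans' matrix is $\binom{1-2tY^{-1}}{-t^2Y^{-1}}$, whose initial ideal $t\cdot(2,t)$ is not principal.

\begin{thebibliography}{99}

\bibitem{Abr} P. Abramenko. \textit{On finite and elementary generation of $SL_2(R)$}. arXiv:0808.1095.

\bibitem{AC} J.J. Andrews, M.L. Curtis. \textit{Free groups and handlebodies}. Proc. Amer. Math. Soc. 16(1965), 192-195.

\bibitem{BM} S. Bachmuth, H.Y. Mochizuki. \textit{$E_2\neq SL_2$ for most Laurent polynomial rings}. Amer. J. Math. 104(1982), 1181-1189.

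\bibitem{Bar} J.A. Barmak. \textit{A counterexample to a strong version of the Andrews-Curtis conjecture}. arXiv:1806.11493.

\bibitem{BHS} H. Bass, A. Heller, R. Swan. \textit{The Whitehead group of a polynomial extension}. Publ. Math. Inst. Hautes \'Etudes Sci. 22(1964), 61-79.

\bibitem{Chu} H. Chu. \textit{On the $GE_2$ of graded rings}. J. Algebra 90(1984), 208-216.

\bibitem{Cohen} M.M. Cohen. \textit{A course in simple-homotopy theory}. Graduate Texts in Mathematics 10, Springer, 1973.

\bibitem{Coh} P.M. Cohn. \textit{On the structure of the $GL_2$ of a ring}. Publ. Math. Inst. Hautes \'Etudes Sci. 30(1966), 5-53.

\bibitem{Eva} M. Evans. \textit{Primitive elements in the free metabelian group of rank 3}. J. Algebra 220(1999), 475-491.

\bibitem{Fer} X. Fern\'andez. \textit{Morse theory for group presentations}. arXiv:1912.00115.

\bibitem{Hut} K. Hutchinson. \textit{$GE_2$-rings and a graph of unimodular rows}. arXiv:2108.11241.

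\bibitem{IS} V. Ionin, A. Semidetnov. \textit{An explicit non-elementary matrix over a bivariate Laurent polynomial ring}. arXiv:2609.04275.

\bibitem{MMS} A.D. Myasnikov, A.G. Myasnikov, V. Shpilrain. \textit{On the Andrews-Curtis equivalence}. Contemp. Math. 296(2002), 183-198.

\end{thebibliography}
\end{document}
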